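\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\cH{{\mathcal H}}
\def\cD{{\mathcal D}}
\def\a{\alpha}
\def\e{\varepsilon}
\def\n{\nabla}
\def\p{\partial}
\def\W{\Omega}
\def\sm{\setminus}
\def\cc{\subset\subset}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof for non-minimizing Bernoulli free boundaries]{A short proof of rectifiability and finite Hausdorff measure for non-minimizing Bernoulli free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

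\begin{abstract}
Kriventsov and Weiss proved that the topological free boundary of a \emph{variational solution} $u$ of the one-phase Bernoulli problem is countably $\cH^{n-1}$-rectifiable with locally finite $\cH^{n-1}$-measure, and they computed the measure $\Delta u$. Their argument goes through the Reifenberg theorems of Naber and Valtorta and a compactness analysis of frequency blow-ups.

We give a short, self-contained proof which uses neither. One domain variation, along a \emph{reflected} radial vector field, bounds the Weiss energy by the Dirichlet energy tangential to an arbitrary hyperplane. Counting cubes then shows that the frequency tends to $1$ at a power rate at most points of highest density, and the theorem follows.

The proof also shows that the degenerate free boundary points form a set of Hausdorff dimension at most $n-2$. This bound is sharp, and answers a question left open by Kriventsov and Weiss.
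\end{abstract}
\maketitle

\section{Introduction}

In the one-phase Bernoulli problem one looks for a function $u\geq 0$ on a domain $\W\subset\R^n$ such that
\[
\begin{cases}
\Delta u=0&\text{in }\{u>0\},\\
|\n u|=1&\text{on }\Gamma:=\W\cap\p\{u>0\}.
\end{cases}
\]
These are formally the Euler--Lagrange equations of $\int(|\n u|^2+\chi_{\{u>0\}})$. Minimizers have been studied in depth since the work of Alt and Caffarelli \cite{AC}; see \cite{FR} for a recent survey. They grow linearly away from $\Gamma$, and their zero set has positive density there. Both properties can fail for other critical points.

A class which contains the limits of classical solutions and of singular perturbations is that of \emph{variational solutions} \cite{W03,KW}. These are pairs $(u,\chi)$ with the following properties. The function $u:\W\to[0,\infty)$ is locally Lipschitz with $|\n u|\leq C_V$, and is $C^2$ in $\{u>0\}$. The function $\chi:\W\to\{0,1\}$ is Borel, and $\chi\geq\chi_{\{u>0\}}$ a.e. Finally,
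\begin{equation}\label{eq:var}
\int\left((|\n u|^2+\chi)\dvg\xi-2\n u\cdot D\xi\,\n u\right)=0\qquad\text{for all }\xi\in C^{0,1}_c(\W;\R^n).
\end{equation}

Two parts of $\Gamma$ have no counterpart for minimizers. Writing $u_{x,r}(y)=u(x+ry)/r$, they are
\begin{align*}
\Sigma_{**}&=\{x\in\Gamma: u_{x,r}(y)\to\theta|y\cdot\nu|\text{ for some }\theta=\theta(x)>0\text{ and some unit vector }\nu=\nu(x)\},\\
\Sigma_z&=\{x\in\Gamma: u_{x,r}\to0\},
\end{align*}
with locally uniform convergence as $r\to0$. Weiss \cite{W03} described $\Delta u$ up to a remainder carried by the \emph{degenerate} set $\Sigma_z$. For $n\geq3$, the size of $\Sigma_z$ and the vanishing of that remainder stayed open until the following theorem. Set
\[
H_x(r)=\frac1{r^{n+1}}\int_{\p B_r(x)}u^2,\qquad \a(n)=\Big(\int_{\p B_1}y_n^2\Big)^{-1/2}.
\]

\begin{theorem}[Kriventsov--Weiss {\cite[Theorem 1.2]{KW}}]\label{thm:main}
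Every variational solution $(u,\chi)$ on a domain $\W$ has the following properties.
\begin{enumerate}[(i)]
\item If $u\not\equiv0$, then $\chi=\chi_{\{u>0\}}$ a.e.
\item $\Gamma$ is countably $\cH^{n-1}$-rectifiable, and its $\cH^{n-1}$-measure is locally finite in $\W$.
\item $\Delta u=\cH^{n-1}\mres\p^*\{u>0\}+2\a(n)\sqrt{H_x(0+)}\,\cH^{n-1}\mres\Sigma_{**}$.
\item For $\cH^{n-1}$-a.e.\ $x\in\Gamma\sm\p^*\{u>0\}$ there is a unit vector $\nu(x)$ such that, as $r\to0$,
\[
\frac{r\int_{B_r(x)}(|\n u|^2+\chi-1)}{\int_{\p B_r(x)}u^2}\to1,\qquad
\frac{r\int_{B_r(x)}\big|\n\big(u-\a(n)\sqrt{H_x(r)}\,|(y-x)\cdot\nu(x)|\big)\big|^2}{\int_{\p B_r(x)}u^2}\to0.
\]
\end{enumerate}
\end{theorem}

We normalize $H$ and $\a(n)$ as in the body of \cite{KW}. The factor $\sqrt{H_x(r)}$ in (iv) is missing from the statement in the introduction of \cite{KW}. It is present in what is proved there \cite[Lemma 8.5]{KW}, and the solutions $\theta|y_n|$ show that it is needed.

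The purpose of this paper is to give an elementary proof of Theorem \ref{thm:main}. The difficulty lies in the \emph{set of highest density}
\[
\Sigma^H=\{x\in\Gamma:\{\chi=1\}\text{ has Lebesgue density $1$ at }x\},
\]
about which our proof gives additional information.

\begin{theorem}\label{thm:dim}
For every variational solution, $\Sigma_z\subset\Sigma^H\sm\Sigma_{**}$, and $\Sigma^H\sm\Sigma_{**}$ has Hausdorff dimension at most $n-2$.
\end{theorem}

This bound for $\Sigma_z$ was suggested in \cite[Section 3.1]{KW}. We have found it in the literature only for $\chi\equiv1$, where much more is known: see Cheng and Wang \cite{CW}, who build on Caffarelli and Lin \cite{CL}.

Like \cite{KW}, we start from the \emph{frequency} $N_x(r)$, which is the first quotient in (iv). At points of $\Sigma^H$ it is nondecreasing and at least $1$, a fact which goes back to Varvaruca and Weiss \cite{VW} in a related problem. The proof in \cite{KW}, the only earlier one known to us, treats two regimes. While $N\geq1+\delta$, a compactness argument shows that $N$ drops by a fixed amount away from an $(n-2)$-plane. Once $N<1+\delta$, Jones numbers are estimated by differences of the frequency, and the discrete and rectifiable Reifenberg theorems of \cite{NV} are applied in an induction on scales.

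Our main observation is that a single regime suffices, because $N-1$ always drops by a fixed \emph{factor} away from an $(n-2)$-plane. The reason is the inequality
\begin{equation}\label{eq:introkey}
(N_x(r)-1)H_x(r)\leq r^{1-n}\int_{\p B_r(x)}\left(|\n u|^2-(\nu\cdot\n u)^2\right)\qquad\text{for every unit vector }\nu,
\end{equation}
obtained by testing \eqref{eq:var} with the reflection of $y-x$ across $\nu^\perp$. It says that $u$ has normalized energy at least of order $N-1$ in each of two orthogonal directions. In the direction joining two points, on the other hand, the energy is controlled by the drop of the frequency at those points. Both bounds are linear, so comparing them loses nothing as $N\to1$. Summing a high power of $N-1$ over a grid then gives $N_x(r)-1\leq Cr^\gamma$ outside a small exceptional set. At such points the ordinary blow-up is unique and nonzero, and $\Delta u$ itself controls their Hausdorff measure.

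Several ingredients are borrowed. Sections \ref{sec:prelim} and \ref{sec:freq} contain known material from \cite{W98,W03,VW,KW}, which we reprove, and the identification of $\chi$ follows the idea of \cite[Theorem 8.6]{KW}. Proposition \ref{prop:drop} is a multiplicative version of \cite[Theorem 6.3]{KW}. Subtracting two Euler identities in its proof is the usual cone-splitting argument; see \cite{CNV,NV,DMSV}. Comparison with a cylinder by means of non-radial test fields, and an alternative between decay and gaps in the singular set, are central in the work of Simon \cite{S93}; see also \cite{KrW}. Counting the subcubes on which a frequency fails to drop by a fixed factor is close to Logunov \cite{L}. The passage from a decay rate to uniqueness of blow-ups is standard, as in \cite{W99}. What we add is \eqref{eq:introkey} and its use to replace the Reifenberg theory.

We use no regularity theory for free boundaries, and quote only textbook results. Two auxiliary results of \cite{KW} which are not part of Theorem \ref{thm:main} are neither needed nor reproved: the Minkowski bound in \cite[Theorem 7.2]{KW}, and the partial regularity of $\Gamma\sm\Sigma^H$ in \cite[Corollary 8.4]{KW}.

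Sections \ref{sec:prelim} and \ref{sec:freq} set up the two monotonicity formulas, and Section \ref{sec:blowup} identifies the blow-ups we need. Section \ref{sec:core} proves \eqref{eq:introkey} and the relative drop of the frequency. Section \ref{sec:count} contains the counting argument and the proof of Theorem \ref{thm:dim}. Theorem \ref{thm:main} is proved in Section \ref{sec:ident}.

\section{Notation}

We take $n\geq2$; the case $n=1$ reduces to this by adding a dummy variable. We write $y=(y',y_n)$, $\n=(\n',\p_n)$ and $B_r=B_r(0)$. Integrals over spheres are with respect to $\cH^{n-1}$, $|F|$ is the Lebesgue measure of $F$, and $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$. Reduced boundaries $\p^*F$ are taken in $\W$. Radii at a point $x$ are always less than $\dist(x,\p\W)$.

With $\chi_{x,r}(y)=\chi(x+ry)$, the rescaled pair $(u_{x,r},\chi_{x,r})$ is again a variational solution, with the same $C_V$. For a measure $\mu$ we set $\mu_{x,r}(F)=r^{1-n}\mu(x+rF)$, so that $(\Delta u)_{x,r}=\Delta u_{x,r}$.

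\section{Preliminaries}\label{sec:prelim}

\subsection{Examples}
The pairs $((y_n)_+,\chi_{\{y_n>0\}})$ and $(\theta|y_n|,1)$, $\theta>0$, are variational solutions, and model the two terms in Theorem \ref{thm:main} (iii). The pair $(0,1)$ accounts for the exception in (i). The pair $(|y_1y_2|,1)$ is a variational solution on $B_1$ with $\Sigma_z=\{y_1=y_2=0\}\cap B_1$, so Theorem \ref{thm:dim} is sharp.

\subsection{Facts from geometric measure theory}
Besides compactness in $BV$, we use the following.
\begin{enumerate}[(G1)]
\item \cite[Theorems 3.59 and 3.61]{AFP} If $F$ has locally finite perimeter in $\W$, then $|D\chi_F|=\cH^{n-1}\mres\p^*F$. For $x\in\p^*F$, the sets $(F-x)/r$ converge in $L^1_{\rm loc}$ to a half-space. At $\cH^{n-1}$-a.e.\ other point of $\W$, the density of $F$ is $0$ or $1$.
\item \cite[Proposition 3.62]{AFP} An open set whose boundary has locally finite $\cH^{n-1}$-measure in $\W$ has locally finite perimeter in $\W$.
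\item \cite[Theorem 2.56]{AFP} If $\mu$ is a Radon measure and $\limsup_{r\to0}\mu_{x,r}(B_1)\geq t\,\omega_{n-1}$ for all $x$ in a Borel set $F$, then $t\,\cH^{n-1}(F)\leq\mu(F)$.
\item \cite[Theorem 11.8]{S83} Let $\mu$ be a Radon measure, and let $F$ be the set of $x$ for which $\mu_{x,r}\rightharpoonup\vartheta(x)\cH^{n-1}\mres P_x$ as $r\to0$, with $P_x$ a hyperplane through $0$ and $0<\vartheta(x)<\infty$. If $\mu$-a.e.\ point lies in $F$, then $F$ is countably $\cH^{n-1}$-rectifiable and $\mu=\vartheta\,\cH^{n-1}\mres F$.
\end{enumerate}

\subsection{Variational solutions}
From now on $(u,\chi)$ is a variational solution on $\W$, and $\mu=\Delta u$.

\begin{lemma}\label{lem:basic}
The function $u$ is harmonic in $\{u>0\}$, and $\mu$ is a nonnegative Radon measure supported on $\Gamma$. If $B_{2r}(x)\subset\W$, then $\mu(B_r(x))\leq C(n)C_Vr^{n-1}$; in particular $\mu\ll\cH^{n-1}$. Moreover, $\chi\in BV_{\rm loc}(\W)$ and $|D\chi|\leq2C_V\mu$.
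\end{lemma}

\begin{proof}
If $f$ is $C^2$ near the support of $\xi$, then
\begin{equation}\label{eq:smooth}
\int\left(|\n f|^2\dvg\xi-2\n f\cdot D\xi\,\n f\right)=2\int(\xi\cdot\n f)\Delta f.
\end{equation}
Thus \eqref{eq:var} gives $\Delta u\,\n u=0$ in $\{u>0\}$. The open subset where $\Delta u\neq0$ must be empty, since $u$ is locally constant on it. Now $u$ has the local sub-mean value property at every point, so it is subharmonic, and it is harmonic off $\Gamma$. The bound on $\mu(B_r(x))$ follows from $\int\eta\,d\mu=-\int\n u\cdot\n\eta$ with a cutoff $\eta$. Finally, apply \eqref{eq:smooth} to mollifications of $u$ and pass to the limit. By \eqref{eq:var}, this gives $|\int\chi\dvg\xi|\leq2C_V\int|\xi|\,d\mu$.
\end{proof}

\subsection{The monotonicity formula}
Put $\ell=|\n u|^2+\chi-1$, and define
\[
E_x(r)=\frac1{r^n}\int_{B_r(x)}\ell,\qquad S_x(r)=\frac1{r^n}\int_{B_r(x)}(1-\chi)\geq0,\qquad W_x(r)=E_x(r)-H_x(r).
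\]
Thus $W$ is the Weiss energy minus $|B_1|$. These quantities are invariant under rescaling, continuous in $x$, and locally Lipschitz in $r$. We also write
\[
w_x(y)=(y-x)\cdot\n u(y)-u(y),\qquad\langle f,g\rangle=\frac1{r^{n+1}}\int_{\p B_r(x)}fg,\qquad\|f\|^2=\langle f,f\rangle,
\]
so that $H=\|u\|^2$. Here and below we omit $x$ and $r$ when they are clear.

\begin{proposition}[cf.\ \cite{W98}]\label{prop:weiss}
For every $x\in\W$ and a.e.\ $r$,
\begin{equation}\label{eq:weiss}
\frac r2H'=\langle u,w\rangle=W+S,\qquad\frac r2W'=\|w\|^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $x=0$. Since $\int\dvg\xi=0$, \eqref{eq:var} says that $\int T:D\xi=0$, where $T=\ell I-2\n u\otimes\n u$. Take $\xi=\eta Ay$, with $A$ a constant matrix and $\eta$ a radial cutoff. Also test $\Delta u=\mu$ with $\eta u$, which vanishes on the support of $\mu$. Letting $\eta\to\chi_{B_r}$, we obtain for a.e.\ $r$
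\begin{equation}\label{eq:boundary}
\int_{B_r}T:A=\frac1r\int_{\p B_r}Ay\cdot Ty,\qquad\int_{B_r}|\n u|^2=\frac1r\int_{\p B_r}u\,y\cdot\n u.
\end{equation}
The second identity reads $E+S=\langle u,u+w\rangle$, that is, $\langle u,w\rangle=W+S$. Next,
\begin{equation}\label{eq:radial}
H(r)=\int_{\p B_1}u_{0,r}^2\qquad\text{and}\qquad r\,\p_ru_{0,r}(y)=\frac{w(ry)}r,
\end{equation}
so $\frac r2H'=\langle u,w\rangle$. Finally,
\begin{equation}\label{eq:Eprime}
r^{n+1}E'=r\int_{\p B_r}\ell-n\int_{B_r}\ell.
\end{equation}
By \eqref{eq:boundary} with $A=I$, the right-hand side equals $\frac2r\int_{\p B_r}\big((y\cdot\n u)^2-u\,y\cdot\n u\big)$. Hence $\frac r2E'=\langle u+w,w\rangle$, and we subtract $\frac r2H'$.
\end{proof}

\begin{proposition}\label{prop:density}
Let $u(x)=0$.
\begin{enumerate}
\item Every sequence $r_k\to0$ has a subsequence along which $u_{x,r_k}\to v$ locally uniformly and in $W^{1,2}_{\rm loc}$, and $\chi_{x,r_k}\to\chi_0$ in $L^1_{\rm loc}$. Each such \emph{blow-up} $(v,\chi_0)$ is a variational solution on $\R^n$, and $v$ is one-homogeneous.
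\item The Lebesgue density $\Theta(x)$ of $\{\chi=1\}$ at $x$ exists, and $W_x(0+)=|B_1|(\Theta(x)-1)$.
\end{enumerate}
Moreover, $\Theta\geq\frac12$ on $\Gamma$, and $\Sigma^H$ is relatively closed in $\W$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}, the measures $\Delta u_{x,r}$ and $|D\chi_{x,r}|$ are locally bounded, uniformly in $r$. The Arzel\`a--Ascoli theorem and $BV$ compactness give the limits $v$ and $\chi_0$. For $f_k=u_{x,r_k}-v$ and a cutoff $\eta$, uniform convergence gives
\[
\int\eta|\n f_k|^2=-\int\eta f_k\,d\Delta f_k-\int f_k\n\eta\cdot\n f_k\to0.
\]
So \eqref{eq:var} passes to the limit. In $\{v>0\}$, uniform convergence also shows that $v$ is harmonic and $\chi_0=1$ a.e. The function $W_0$ of the pair $(v,\chi_0)$ is the constant $W_x(0+)$. By \eqref{eq:weiss}, $v$ is one-homogeneous and $W_0+S_0=0$ for this pair. Thus $S_x(r_k)\to-W_x(0+)$, and (2) follows because the original sequence was arbitrary.

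As a monotone limit of continuous functions, $W_x(0+)=\inf_rW_x(r)$ is upper semicontinuous in $x$. Hence so is $\Theta$ on $\{u=0\}$, and $\Sigma^H$ is relatively closed. Given $x\in\Gamma$, choose $y_k\to x$ with $u(y_k)>0$, and let $x_k$ be a zero of $u$ nearest to $y_k$. Then $x_k\to x$, and $x_k$ lies on the boundary of a ball contained in $\{u>0\}$. Therefore $\Theta(x)\geq\limsup\Theta(x_k)\geq\frac12$.
\end{proof}

\section{The frequency formula}\label{sec:freq}

Let $x\in\Sigma^H$. Then $W_x\geq W_x(0+)=0$, so $H_x$ is nondecreasing by \eqref{eq:weiss}. Also $H_x(r)>0$, by the maximum principle. The frequency is $N_x=E_x/H_x$, and we work with its excess
\[
\kappa_x(r)=N_x(r)-1=\frac{W_x(r)}{H_x(r)}\geq0.
\]

\begin{lemma}[cf.\ {\cite{VW}, \cite[Lemma 4.1]{KW}}]\label{lem:freq}
For $x\in\Sigma^H$, the function $\kappa_x$ is nondecreasing, and for a.e.\ $r$
\begin{gather}
\|w-\kappa u\|^2\leq\frac r2\kappa'H,\label{eq:freq}\\
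\frac r2(\log H)'\leq\frac{\|w\|}{\|u\|}\leq\kappa+\sqrt{r\kappa'}.\label{eq:speed}
\end{gather}
\end{lemma}

\begin{proof}
Differentiate $\kappa H=W$ and use \eqref{eq:weiss}:
\[
\frac r2\kappa'H=\|w\|^2-\kappa\langle u,w\rangle=\|w-\kappa u\|^2+\kappa\big(\langle u,w\rangle-W\big)=\|w-\kappa u\|^2+\kappa S.
\]
This gives \eqref{eq:freq} and the monotonicity. The Cauchy--Schwarz and triangle inequalities then give \eqref{eq:speed}.
\end{proof}

\begin{lemma}\label{lem:doubling}
Let $x,z\in\Sigma^H$ satisfy $|x-z|\leq r$ and $\kappa_x(4r),\kappa_z(4r)\leq\Lambda$. Then $H_x(4r)\leq C(n,\Lambda)H_z(r)$.
\end{lemma}

\begin{proof}
Rescale so that $r=1$. At both points, \eqref{eq:speed} gives $(\log H)'\leq4(\Lambda+1)+2\kappa'$ on $(\frac12,4)$, so $H(4)\leq CH(\frac12)$. Since $H_x$ and $H_z$ are nondecreasing,
\[
H_x(4)\leq CH_x(\tfrac12)\leq C\int_{B_1(x)}u^2\leq C\int_{B_2(z)}u^2\leq CH_z(2)\leq CH_z(1).\qedhere
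\]
\end{proof}

\section{Analysis of blow-ups}\label{sec:blowup}

Only the one-homogeneous blow-ups of Proposition \ref{prop:density} will be needed.

\begin{lemma}\label{lem:cones}
Let $(v,\chi_0)$ be a variational solution on $\R^n$, with $v$ one-homogeneous.
\begin{enumerate}
\item If $\chi_0=\chi_{\{y_n>0\}}$, then $v=(y_n)_+$.
\item If $\chi_0\equiv1$ and $v\not\equiv0$, then $v=\theta|y\cdot\nu|$ for some $\theta>0$ and some unit vector $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the pair is invariant under dilations, so $W_z(r)=W_{z/r}(1)\to W_0(1)=-S_0(1)$ as $r\to\infty$, for every $z$. If $v(z)=0$ and $\chi_0=1$ near $z$, then $W_z(0+)=0$, and therefore
\begin{equation}\label{eq:squeeze}
0\leq W_z(r)\leq-S_0(1)\qquad\text{for all }r>0.
\end{equation}

In case (1) we have $S_0(1)>0$, so there is no such $z$. Thus $v$ is positive and harmonic in $\{y_n>0\}$, and vanishes elsewhere. Odd reflection and Liouville's theorem give $v=a(y_n)_+$.

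In case (2), \eqref{eq:squeeze} and \eqref{eq:weiss} give $(y-z)\cdot\n v=v=y\cdot\n v$ a.e., for every zero $z$ of $v$. As $v(0)=0$, the zero set is exactly the proper subspace $\{z:z\cdot\n v=0\text{ a.e.}\}$. It carries $\Delta v$, which is nonzero by the minimum principle. Since $\Delta v\ll\cH^{n-1}$, it is a hyperplane. After a rotation, $v=a(y_n)_++b(-y_n)_+$ with $a,b>0$.

In either case, taking $\xi=\eta e_n$ in \eqref{eq:var} shows that $\chi_0-(\p_nv)^2$ has the same value on both sides of $\{y_n=0\}$. This means $a=1$ in case (1), and $a=b$ in case (2).
\end{proof}

At a point $x\in\Sigma_{**}$, uniform convergence of $u_{x,r}$ shows that $\{u>0\}$ has density $1$. Hence $\Sigma_{**}\subset\Sigma^H$. It also shows that
\begin{equation}\label{eq:wedge}
\theta(x)=\a(n)\sqrt{H_x(0+)},\qquad\mu_{x,r}\rightharpoonup2\theta(x)\,\cH^{n-1}\mres\nu(x)^\perp.
\end{equation}
The next lemma is our criterion for belonging to $\Sigma_{**}$.

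\begin{lemma}\label{lem:decay}
Let $x\in\Sigma^H$, and suppose that $\kappa_x(r)\leq K(r/d)^\gamma$ for $0<r\leq d$, where $\gamma>0$. Then $x\in\Sigma_{**}$, and $H_x(0+)\geq cH_x(d)$ with $c=c(K,\gamma)>0$.
\end{lemma}

\begin{proof}
Let $g=\|w\|/\|u\|$. By \eqref{eq:speed} and the Cauchy--Schwarz inequality, $\int_{r/2}^rg(s)\frac{ds}s\leq\kappa(r)+\sqrt{\kappa(r)}$. Summing over $r=2^{-j}d$ gives $\int_0^dg(s)\frac{ds}s\leq C(K,\gamma)$, and the lower bound on $H_x(0+)$ follows from \eqref{eq:speed}. By \eqref{eq:radial}, for $r<t\leq d$,
\[
\|u_{x,t}-u_{x,r}\|_{L^2(\p B_1)}\leq\sqrt{H_x(d)}\int_r^tg(s)\frac{ds}s.
\]
So $u_{x,r}$ converges in $L^2(\p B_1)$ to a nonzero limit. Being one-homogeneous, all blow-ups $v$ at $x$ coincide. They come with $\chi_0\equiv1$ because $\Theta(x)=1$, and Lemma \ref{lem:cones} (2) applies.
\end{proof}

\section{Core estimates}\label{sec:core}

\subsection{A lower bound for the tangential energy}

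\begin{proposition}\label{prop:key}
For every $x\in\W$, every unit vector $\nu$ and a.e.\ $r$,
\[
W_x(r)\leq r^{1-n}\int_{\p B_r(x)}\left(|\n u|^2-(\nu\cdot\n u)^2\right).
\]
\end{proposition}

\begin{proof}
Take $x=0$ and $\nu=e_n$, and let $Ay=(y',-y_n)$. Recall that $T=\ell I-2\n u\otimes\n u$, and that $\ell=|\n'u|^2+(\p_nu)^2-(1-\chi)$. Then
\begin{align*}
T:A&=(n-2)\ell-2|\n'u|^2+2(\p_nu)^2\\
&=n\ell+2(1-\chi)-4|\n'u|^2\ \leq\ n\ell+2(1-\chi),\\[1ex]
Ay\cdot Ty&=(|y|^2-2y_n^2)\ell-2(y'\cdot\n'u)^2+2y_n^2(\p_nu)^2\\
&=|y|^2\ell+2y_n^2(1-\chi)-2y_n^2|\n'u|^2-2(y'\cdot\n'u)^2\ \geq\ |y|^2\left(\ell-2|\n'u|^2\right).
\end{align*}
Inserting these bounds in \eqref{eq:boundary} and using \eqref{eq:Eprime}, we get
\[
\frac r2E'\leq S+r^{1-n}\int_{\p B_r}|\n'u|^2.
\]
On the other hand, $\frac r2E'\geq\frac r2H'=W+S$ by \eqref{eq:weiss}.
\end{proof}

The reflection is chosen so that no mixed product of $\p_nu$ and $\n'u$ appears. Such a term would leave only the square root of the tangential energy on the right, which would not suffice below.

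\subsection{Relative frequency drop}

Cubes are half-open, and $d(Q)$ is the diameter of $Q$. We call $Q$ \emph{admissible} if $B_{5d(Q)}(x)\subset\W$ for all $x\in\overline Q$. For such a cube set
\[
\kappa(Q)=\sup\{\kappa_x(4d(Q)):x\in\Sigma^H\cap Q\},
\]
with $\sup\varnothing=0$. This is finite, because $x\mapsto\kappa_x(4d(Q))$ is continuous on the compact set $\Sigma^H\cap\overline Q$. Any subcube $Q'\subset Q$ is admissible, and $\kappa(Q')\leq\kappa(Q)$ by Lemma \ref{lem:freq}.

\begin{proposition}\label{prop:drop}
Let $Q$ be admissible with $\kappa(Q)\leq\Lambda$, and divide it into $m^n$ equal cubes, where $m\geq4$. Then all but at most $C_0m^{n-2}$ of these cubes $Q'$ satisfy
\[
\kappa(Q')\leq(1-m^{-2})\,\kappa(Q).
\]
The constant $C_0$ depends only on $n$ and $\Lambda$.
\end{proposition}

\begin{proof}
Rescale so that $d(Q)=1$. We may assume that $k:=\kappa(Q)>0$. All constants $C$ in this proof depend only on $n$ and $\Lambda$. Every cube which violates the inequality meets the set
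\[
P=\{x\in\Sigma^H\cap Q:\kappa_x(4/m)>(1-m^{-2})k\}.
\]
Assuming $P\neq\varnothing$, fix $z\in P$ and put $h=H_z(1)$. We estimate the quadratic form
\[
q(a)=\int_{B_2(z)}(a\cdot\n u)^2,\qquad a\in\R^n,
\]
from above and from below.

For $x\in P$ and a.e.\ $r<4$, \eqref{eq:freq} and Lemma \ref{lem:doubling} give, on the sphere $\p B_r(x)$,
\[
\|w_x-ku\|^2\leq\left(r\kappa_x'+2(k-\kappa_x)^2\right)H_x\leq Ch\,(\kappa_x'+k-\kappa_x),
\]
where we used $0\leq k-\kappa_x\leq\Lambda$. Hence
\[
\int_{B_4(x)}(w_x-ku)^2\leq Ch\int_0^4r^{n+1}(\kappa_x'+k-\kappa_x)\,dr\leq\frac{Chk}{m^2}.
\]
For the last step, split the integral at $4/m$. Below this radius, $r^{n+1}\leq16m^{-2}$ and $0\leq\kappa_x\leq k$. Above it, $k-km^{-2}\leq\kappa_x\leq k$. Since $w_z-w_x=(x-z)\cdot\n u$ and $B_2(z)\subset B_4(x)$, the bounds for $x$ and for $z$ together yield
\begin{equation}\label{eq:upper}
q(x-z)\leq\frac{Chk}{m^2}\qquad\text{for all }x\in P.
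\end{equation}

Let $\lambda_1\geq\dots\geq\lambda_n\geq0$ be the eigenvalues of $q$, with orthonormal eigenvectors $\nu_1,\dots,\nu_n$. Proposition \ref{prop:key} with $\nu=\nu_1$ gives
\begin{equation}\label{eq:lower}
(n-1)\lambda_2\geq\int_{B_2(z)}\left(|\n u|^2-(\nu_1\cdot\n u)^2\right)\geq\int_1^2r^{n-1}W_z(r)\,dr\geq W_z(1)=h\,\kappa_z(1)\geq\frac{hk}2.
\end{equation}

Let $\pi$ be the orthogonal projection onto the span of $\nu_1$ and $\nu_2$, so that $q(a)\geq\lambda_2|\pi a|^2$. The factor $hk$ cancels between \eqref{eq:upper} and \eqref{eq:lower}, leaving $|\pi(x-z)|\leq C/m$ for all $x\in P$. Thus the cubes which meet $P$ lie in
\[
\{y:|y-z|\leq1,\ |\pi(y-z)|\leq(C+1)/m\}.
\]
This set has volume at most $Cm^{-2}$, and each cube has volume $n^{-n/2}m^{-n}$.
\end{proof}

\section{The counting procedure}\label{sec:count}

\begin{theorem}\label{thm:count}
Let $Q_0$ be admissible with $\kappa(Q_0)\leq\Lambda$. Then:
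\begin{enumerate}
\item $Q_0\cap\Sigma^H\sm\Sigma_{**}$ has Hausdorff dimension at most $n-2$.
\item $\cH^{n-1}(Q_0\cap\Sigma^H)\leq C(n,\Lambda)\,d(Q_0)^{n-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Rescale so that $d(Q_0)=1$, and fix $\tau\in(0,\frac13]$. Choose an integer $m\geq4$ with $m^\tau\geq C_0+1$, and then $p\geq1$ with $(1-m^{-2})^p\leq m^{-2}$. These numbers, and the constants below, depend only on $n$, $\Lambda$ and $\tau$. Let $\cD_j$ be the partition of $Q_0$ into $m^{jn}$ equal cubes. By Proposition \ref{prop:drop}, the cubes $Q'\in\cD_{j+1}$ contained in a given $Q\in\cD_j$ satisfy
\[
\sum_{Q'}\kappa(Q')^p\leq\left(C_0m^{n-2}+m^n(1-m^{-2})^p\right)\kappa(Q)^p\leq m^{n-2+\tau}\kappa(Q)^p.
\]
Therefore $\sum_{Q\in\cD_j}\kappa(Q)^p\leq\Lambda^pm^{j(n-2+\tau)}$.

Call $Q\in\bigcup_j\cD_j$ \emph{bad} if $Q=Q_0$ or $\kappa(Q)^p>d(Q)^\tau$. For $j\geq1$, the last bound shows that $\cD_j$ contains at most $\Lambda^pm^{j(n-2+2\tau)}$ bad cubes. Hence
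\begin{equation}\label{eq:bad}
\sum_{Q\text{ bad}}d(Q)^{n-2+3\tau}\leq C.
\end{equation}
In particular, the set $Z_\infty$ of points which lie in infinitely many bad cubes is $\cH^{n-2+3\tau}$-null.

Every other point of $Q_0\cap\Sigma^H$ lies in a smallest bad cube. Let $Z_Q$ be the Borel set of those for which this cube is $Q$, and write $d=d(Q)$ and $\gamma=\tau/p$. Take $x\in Z_Q$. If $r\leq d/m$, the grid cube $Q'\ni x$ with $d(Q')/m<r\leq d(Q')$ is not bad, so $\kappa_x(r)\leq\kappa(Q')\leq(mr)^\gamma$. If $d/m<r\leq d$, we still have $\kappa_x(r)\leq\Lambda$. As $d\leq1$, in both cases
\[
\kappa_x(r)\leq C(r/d)^\gamma.
\]
By Lemma \ref{lem:decay}, $x\in\Sigma_{**}$ and $H_x(0+)\geq cH_x(d)$. So $Q_0\cap\Sigma^H\sm\Sigma_{**}\subset Z_\infty$, and (1) follows because $\tau$ is arbitrary.

For (2), take $\tau=\frac13$. If $Z_Q\neq\varnothing$, fix $z\in Z_Q$ and put $h=H_z(4d)>0$. For $x\in Z_Q$, Lemma \ref{lem:doubling} gives $H_x(0+)\geq cH_x(d)\geq ch$. By \eqref{eq:wedge}, $\lim_{r\to0}\mu_{x,r}(B_1)\geq c\sqrt h$ on $Z_Q$. Let $\eta\in C_c^\infty(B_{2d}(z))$ be a nonnegative cutoff with $\eta=1$ on $Q$ and $|\Delta\eta|\leq Cd^{-2}$. By (G3), the Cauchy--Schwarz inequality and the monotonicity of $H_z$,
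\[
c\sqrt h\,\cH^{n-1}(Z_Q)\leq\mu(Q)\leq\int u\,\Delta\eta\leq Cd^{\frac n2-2}\Big(\int_{B_{2d}(z)}u^2\Big)^{1/2}\leq C\sqrt h\,d^{n-1}.
\]
Thus $\cH^{n-1}(Z_Q)\leq Cd(Q)^{n-1}$. Since $\cH^{n-1}(Z_\infty)=0$, summing over the bad cubes with \eqref{eq:bad} proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Countably many admissible cubes cover $\W$, so the dimension bound follows from Theorem \ref{thm:count}. At $x\in\Sigma_z$, every blow-up has the form $(0,\chi_0)$, and $\chi_0$ is constant by Lemma \ref{lem:basic}. Since $\Theta(x)\geq\frac12$, this forces $\Theta(x)=1$. Clearly $x\notin\Sigma_{**}$.
\end{proof}

\section{Identification of \texorpdfstring{$\chi$}{chi} and of the \texorpdfstring{measure $\Delta u$}{Laplacian measure}}\label{sec:ident}

\subsection{Analysis of regular points}
By Lemma \ref{lem:basic}, $\{\chi=1\}$ has locally finite perimeter. Set $\Gamma^*=\Gamma\cap\p^*\{\chi=1\}$. This set is disjoint from $\Sigma^H$, because $\Theta=\frac12$ on it.

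\begin{lemma}\label{lem:decomp}
The set $\Gamma$ has locally finite $\cH^{n-1}$-measure, and $\cH^{n-1}(\Gamma\sm(\Gamma^*\cup\Sigma_{**}))=0$. At each $x\in\Gamma^*$ there is a unit vector $\nu$ such that $u_{x,r}\to(y\cdot\nu)_+$ locally uniformly, and hence $\mu_{x,r}\rightharpoonup\cH^{n-1}\mres\nu^\perp$.
\end{lemma}

\begin{proof}
On $\Gamma\sm\Sigma^H$ we have $\frac12\leq\Theta<1$. By (G1), $\cH^{n-1}$-a.e.\ point of this set lies in $\Gamma^*$, which has locally finite measure. Together with Theorem \ref{thm:count}, this gives the first two claims. At $x\in\Gamma^*$, (G1) gives $\chi_{x,r}\to\chi_{\{y\cdot\nu>0\}}$ for some $\nu$. By Lemma \ref{lem:cones} (1), every blow-up of $u$ at $x$ equals $(y\cdot\nu)_+$.
\end{proof}

\subsection{Identification of \texorpdfstring{$\chi$}{chi}}

\begin{proposition}\label{prop:chi}
If $\W$ is connected and $u\not\equiv0$, then $\chi=\chi_{\{u>0\}}$ a.e., and $\Gamma^*=\p^*\{u>0\}$.
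\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}, $\chi$ is a.e.\ constant on each component of $\W\sm\overline{\{u>0\}}$. Let $U$ be the union of the components on which it equals $1$. Since $|\Gamma|=0$, we have $\chi=\chi_{\{u>0\}}+\chi_U$ a.e. Since $\W\cap\p U\subset\Gamma$, the set $U$ has locally finite perimeter by (G2), and $\p^*U\subset\Gamma$.

At $x\in\Gamma^*\cup\Sigma_{**}$, the form of the blow-up shows that $\{u>0\}$ has lower density at least $\Theta(x)$. So $U$ has density $0$ at $x$, and $x\notin\p^*U$. Lemma \ref{lem:decomp} now gives $\cH^{n-1}(\p^*U)=0$, and $\chi_U$ is a.e.\ constant in $\W$ by (G1). As it vanishes on $\{u>0\}$, the constant is $0$. The second claim follows, because $\p^*\{u>0\}\subset\Gamma$.
\end{proof}

\subsection{Identification of the \texorpdfstring{measure $\Delta u$}{Laplacian measure}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
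We may assume that $u\not\equiv0$. Statement (i) is Proposition \ref{prop:chi}, and the local finiteness in (ii) is part of Lemma \ref{lem:decomp}.

By Lemma \ref{lem:decomp} and \eqref{eq:wedge}, the limit required in (G4) exists on $\Gamma^*=\p^*\{u>0\}$ with $\vartheta=1$, and on $\Sigma_{**}$ with $\vartheta(x)=2\a(n)\sqrt{H_x(0+)}>0$. The rest of $\Gamma$ is $\cH^{n-1}$-null, and so $\mu$-null by Lemma \ref{lem:basic}. Since $\mu$ is supported on $\Gamma$, (G4) gives both the rectifiability in (ii) and the formula (iii).

Finally, $\cH^{n-1}$-a.e.\ $x\in\Gamma\sm\p^*\{u>0\}$ belongs to $\Sigma_{**}$. At such a point the two quotients in (iv) equal
\[
1+\frac{W_x(r)}{H_x(r)}\qquad\text{and}\qquad\frac1{H_x(r)}\int_{B_1}\Big|\n\Big(u_{x,r}-\a(n)\sqrt{H_x(r)}\,|y\cdot\nu(x)|\Big)\Big|^2.
\]
Here $W_x(r)\to0$ and $\a(n)\sqrt{H_x(r)}\to\theta(x)>0$, while $u_{x,r}\to\theta(x)|y\cdot\nu(x)|$ in $W^{1,2}(B_1)$ by Proposition \ref{prop:density}. This proves (iv).
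\end{proof}

\end{document}
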